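\documentclass[12pt]{article}
\usepackage{amssymb}
\def \R{{\mathbb R}}

\begin{document}
\title{Orbit closures of meromorphic endomorphisms\\ and cycles of least volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note is concerned with the following question. Given a dominant
meromorphic endomorphism $f$ of a compact K\"ahler manifold $X$, how does the
Zariski closure $Z(x)$ of the orbit $\{f^m(x),\ m\geq 0\}$ depend on $x$?

\medskip

The dependence need not be continuous on any open set. For instance, let $E$ be
an elliptic curve and $f(u,w)=(u,u+w)$ on $E\times E$ (see \cite{BGR}). Then
$Z(u,w)$ is finite if $u$ is a torsion point, and equals $\{u\}\times E$
otherwise. The main theorem of Amerik and Campana (\cite{AC}, Th\'eor\`eme 4.1)
says that this picture is typical: away from countably many subvarieties, the
orbit closures are the fibres of a single map. Our purpose is to give a short
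proof of it.

\medskip

{\bf Theorem 2.1} (Amerik--Campana) {\it Let $f$ be a dominant meromorphic
endomorphism of a connected compact K\"ahler manifold $X$. There is a dominant
meromorphic map $g:X\dasharrow T$ with $g\circ f=g$, whose fibre through a
general point $x$ is $Z(x)$.}

\medskip

We know of two earlier proofs. The one in \cite{AC} works with the cycles which
are {\it stable} under $f$. Since $f$ is only meromorphic, geometric flattening
is needed to arrange these cycles in families. The points of $X$ are sorted
according to the dimension of $Z(x)$ and to the time at which the sequence
$Z(f^m(x))$ becomes constant, and a category argument selects one class of points
and one family. The construction is then carried out a second time, to pass from
this class to the general point.

The other proof, by Bell, Ghioca and Reichstein \cite{BGR}, treats semigroups
acting on quasi-projective varieties over any field. It applies generic flatness
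to the closure of the union of the graphs, identifies the general fibres of this
closure by computing the ranks of infinite matrices of monomials, and concludes
by the universal property of the Hilbert scheme. It relies on a projective
embedding, and does not cover the K\"ahler case.

\medskip

We consider instead {\it all} the cycles which {\it contain} the orbit of $x$,
whether or not they are stable or of pure dimension. To contain the orbit is
visibly a closed analytic condition, and $Z(x)$ is the unique such cycle of least
volume. As volume is constant in a connected family, the graph of $g$ turns out
to be an irreducible component of the set defined by this condition. There is no
flattening, no stratification and no rank computation, and we never take the
image of a cycle by $f$. Of the cycle space we use only the existence and
compactness theorems, on which \cite{AC} also depends.

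\medskip

Several ideas are borrowed. Sending a point to the Chow point of its orbit
closure goes back to Rosenlicht \cite{R}. The use of Barlet's space, and the
removal of the countably many families which do not cover $X$, come from
\cite{AC}; there are parallel results for foliations, due to G\'omez-Mont
\cite{GM}, Bonnet \cite{Bo} and Pereira (see \cite{DG}). Once $g$ is constructed,
we verify its two properties as in Section 4 of \cite{BGR}, with volumes in place
of Hilbert functions. What appears to be new is the construction of $g$.

\medskip

The theorem is proved in Section 2. In Section 3 we recover the application which
motivated it in \cite{AC}, and which covers Voisin's endomorphism \cite{V} of the
variety of lines on a general cubic fourfold:

\medskip

{\bf Proposition 3.1} {\it Let $X$ be a complex projective manifold with $K_X=0$
and Picard number one. If a dominant rational endomorphism of $X$ is not an
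automorphism, its general orbit is Zariski dense.}

\medskip

The results of \cite{AC} on the Kodaira dimension of fibres, on hyperk\"ahler
manifolds and on the core are neither used nor reproved here.

\bigskip

{\bf Notation and terminology:}

\smallskip

``Zariski closed'' means closed analytic. A property holds at a {\it general}
point if it holds outside countably many nowhere dense Zariski closed subsets. By
Baire's theorem, it then holds on a dense set.

A meromorphic map $g:X\dasharrow T$ is given by its graph, an irreducible Zariski
closed subset $G\subset X\times T$ such that $G\to X$ is a proper modification. As
in \cite{AC}, its {\it fibre} over $t$ is $X_t=\{y\in X \mid (y,t)\in G\}$. The
orbit of $x$ is {\it defined} if every $f^m$ is holomorphic at $x$; this is so
for general $x$.

We use freely the basic properties of analytic sets (\cite{GR}). In particular,
an arbitrary intersection of Zariski closed sets is Zariski closed, and so is the
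image of such a set by a proper holomorphic map (Remmert's theorem).

\section{The invariant map of an endomorphism}

Let $X$ be a connected compact manifold of dimension $n$ with a K\"ahler form
$\omega$, and let $f:X\dasharrow X$ be meromorphic and dominant.

\medskip

{\bf Theorem 2.1} {\it There are an irreducible compact complex space $T$ and a
dominant meromorphic map $g:X\dasharrow T$ such that:

1. $g\circ f=g$;

2. $X_{g(x)}=Z(x)$ for general $x\in X$.}

\bigskip

{\bf Cycles and their volumes:}

\medskip

A {\it cycle} is a finite sum, with positive integer coefficients, of irreducible
Zariski closed subsets of $X$, possibly of different dimensions. We write $|c|$
for the support of a cycle $c$, and $c_d$ for its part of dimension $d$. The
{\it volume} of $c$ is the vector
$$v(c)=\Big(\int_{c_n}\omega^n,\ \dots,\ \int_{c_1}\omega,\ \deg c_0\Big)\in\R^{n+1}.$$
Volumes are compared in the lexicographic order.

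The set of all cycles is $C=C_n(X)\times\dots\times C_0(X)$, where $C_d(X)$ is
the Barlet space of cycles of pure dimension $d$, with the zero cycle as an
isolated point. We need two classical facts, which pass at once from the factors
to the product (see also \cite{BM}, Chapter 4).

\smallskip

(a) $C$ is a reduced complex space, and $I=\{(y,c)\mid y\in|c|\}$ is Zariski
closed in $X\times C$ (\cite{B}).

\smallskip

(b) Since $X$ is compact K\"ahler, $v$ is locally constant on $C$, and for each
$r$ the set where all coordinates of $v$ are at most $r$ is compact
(\cite{L}, \cite{F}).

\smallskip

By (b), the connected components of $C$ are compact and there are countably many
of them. Hence a Zariski closed subset of $X\times C$ has countably many
irreducible components, each is compact, and $v$ is constant on each.

\medskip

For $A\subset X$ Zariski closed, let $[A]$ be the sum of its irreducible
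components.

\medskip

{\bf Lemma 2.2} {\it If $A\subset|c|$, then $v([A])\leq v(c)$, with equality only
if $c=[A]$.}

\medskip

{\it Proof:} Suppose $c\neq[A]$, and let $d$ be the largest integer with
$c_d\neq[A]_d$. A $d$-dimensional component of $A$ lies in some component of $c$.
The latter cannot have dimension $>d$, for it would then be another component of
$A$. So every $d$-dimensional component of $A$ occurs in $c_d$. Thus $c_d-[A]_d$
is effective and non-zero, and the integral of $\omega^d$ over it is positive.
\hfill$\square$

\bigskip

{\it Proof of Theorem 2.1:}

\smallskip

Let $\Gamma_m\subset X\times X$ be the graph of $f^m$, and put
$$W=\bigcap_{m\geq 0}\ \{(x,c)\in X\times C\ \mid\ (x,y)\in\Gamma_m
\mbox{ for some } y\in|c|\}.$$
The $m$-th set is the image of $(\Gamma_m\times C)\cap(X\times I)$ by the proper
map $(x,y,c)\mapsto(x,c)$. So $W$ is Zariski closed. If the orbit of $x$ is
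defined, then
\begin{equation}\label{W}
(x,c)\in W\ \Longleftrightarrow\ Z(x)\subset|c|.
\end{equation}
Let $U$ be the set of points whose orbit is defined, and which lie outside the
images of those irreducible components of $W$ that do not map onto $X$. A general
point of $X$ belongs to $U$.

\medskip

{\it Construction of $g$.} Take $a\in U$, and an irreducible component $G$ of $W$
through $(a,[Z(a)])$. Since $a\in U$, it maps onto $X$. Let $x\in U$, and let
$(x,c)$ be any point of $G$ above $x$. By (\ref{W}), Lemma 2.2 and the constancy
of $v$ on $G$,
\begin{equation}\label{v}
v([Z(x)])\ \leq\ v(c)\ =\ v([Z(a)]).
\end{equation}
But $a$ and $x$ were arbitrary points of $U$, so they can be exchanged:
{\it the volume of $[Z(x)]$ is the same for all $x\in U$.} Therefore (\ref{v}) is
an equality, and Lemma 2.2 gives $c=[Z(x)]$.

The irreducible compact space $G$ thus has exactly one point above each $x\in U$.
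So $G\to X$ is generically finite of degree one, that is, a modification. If $T$
denotes the image of $G$ in $C$, then $G$ is the graph of a dominant meromorphic
map $g:X\dasharrow T$. After removing from $U$ the indeterminacy locus of $g$, we
have $g(x)=[Z(x)]$ for all $x\in U$.

\medskip

{\it Properties 1 and 2.} As $f$ is dominant, the whole orbit of a general point
$x$ lies in $U$. For such an $x$, the sets $Z(f^m(x))\subset Z(x)$ have the same
volume, so they coincide by Lemma 2.2. Hence $g(f^m(x))=g(x)$ for all $m$. The
case $m=1$ gives $g\circ f=g$, since these points $x$ are dense.

It also follows that the fibre $X_{g(x)}$ contains the orbit of $x$, and so
contains $Z(x)$. Conversely, if $y\in X_{g(x)}$, then $(y,g(x))\in G\subset W$,
and the condition $m=0$ in the definition of $W$ says that $y\in|g(x)|=Z(x)$.
\hfill$\square$

\bigskip

{\bf Variants and remarks:}

\medskip

1) The introduction of \cite{AC} states property 2 fibre by fibre: {\it for
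general $t\in T$, one has $X_t=Z(x)$ for $x$ general in $X_t$.} This follows by
counting dimensions. Let $B_j\subset X$ be the countably many Zariski closed sets
excluded in property 2, the indeterminacy locus of $g$ among them. Each
$G\cap(B_j\times T)$ has dimension $<n$. So for general $t$, every $B_j\cap X_t$
is empty or of dimension $<n-\dim T$. As all components of $X_t$ have dimension
$\geq n-\dim T$, these sets are nowhere dense in $X_t$. A point $x\in X_t$
outside them satisfies $g(x)=t$ and $Z(x)=X_t$.

\medskip

2) Inequality (\ref{v}) holds for every $x$ whose orbit is defined, general or
not. Thus no orbit closure has larger volume, or larger dimension, than the
general one. In particular, as noted in \cite{AC}, one Zariski dense orbit forces
the general orbit to be Zariski dense.

\medskip

3) The proof applies to a projective variety over an uncountable algebraically
closed field of characteristic zero. One takes for $C_d(X)$ the disjoint union of
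the Chow varieties of $d$-cycles of each degree, and replaces integrals by
degrees. The variety $T$ is then projective.

\medskip

4) The iterates of $f$ may be replaced, with no other change, by any countable
monoid of dominant meromorphic endomorphisms. The case of an arbitrary such
monoid $S$ follows. Indeed, $X\times C$ has a countable basis, so the intersection
$W$ taken over $S$ equals the one taken over some countable submonoid. Let $g$ be
the map attached to this submonoid. For general $x$ and every $s\in S$ holomorphic
at $x$, the relation $(x,g(x))\in W$ gives $s(x)\in|g(x)|=X_{g(x)}$. So
$g\circ s=g$ for all $s\in S$, and $X_{g(x)}$ is the Zariski closure of the set of
these points $s(x)$. This is a K\"ahler analogue of parts (a) and (e) of
\cite{BGR}, Theorem 1.2.

\section{Dense orbits on K-trivial varieties}

For endomorphisms of degree $>1$, the next statement is obtained in \cite{AC} by
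showing that every non-trivial rational fibration of $X$ has fibres of general
type. One can instead apply to the poles of an invariant function the classical
argument used for pluricanonical systems in \cite{AC}, Proposition 6.0.

\medskip

{\bf Proposition 3.1} {\it Let $X$ be a complex projective manifold with $K_X=0$
and Picard number one. If a dominant rational endomorphism $f$ of $X$ is not an
automorphism, its general orbit is Zariski dense.}

\medskip

{\it Proof:} Let $V$ be the open set where $f$ is holomorphic; its complement has
codimension at least two. Let $\Omega$ be a nowhere vanishing holomorphic form of
top degree. By Hartogs' theorem $f^*\Omega$ extends to $X$, so it is a constant
multiple of $\Omega$, non-zero because $f$ is dominant. Hence $f$ is \'etale on
$V$.

Suppose that the general orbit is not Zariski dense. By Theorem 2.1 and Remark 3,
$T$ is projective of positive dimension, so there is a non-constant rational
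function $\phi$ on $X$ with $\phi\circ f=\phi$. Its divisor of poles $D$ is
effective and non-zero, hence ample. Since $f|_V$ is \'etale, $(f|_V)^*D$ is the
divisor of poles of $\phi\circ f$ on $V$, which is $D|_V$. Therefore
$h\mapsto h\circ f$ preserves the finite-dimensional space $H^0(X,kD)$ of rational
functions with poles bounded by $kD$. This linear map is injective, hence
bijective. Taking $kD$ very ample, we see that $f$ is the restriction of a
projective linear transformation preserving $X$. So $f$ is an automorphism.
\hfill$\square$

\end{document}
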